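\documentclass[11pt,oneside]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbf T}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Ac}{\mathcal A}
\newcommand{\cc}{\mathfrak c}
\newcommand{\pp}{\mathfrak p}
\newcommand{\qq}{\mathfrak q}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Fitt}{\mathrm{Fitt}}
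\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Nm}{\mathrm{N}}

\begin{document}

\title[A determinant formula for Selmer groups]{A determinant formula for Selmer groups of symmetric powers of Hida families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be an odd prime and let $L(S)$ be the characteristic power series of the dual Selmer group, over the cyclotomic $\Z_p$-extension, of an even symmetric power of a Hida family. We give a short proof of X.~Zhang's theorem relating $L(S)$ to an $\Lc$-invariant and to congruence ideals. The Fitting ideals involved are computed by a single determinant, and the formula at the trivial zero expresses its multilinearity. The coefficient ring need not be regular, and cotorsion does not require the $\Lc$-invariant to be non-zero. Over the higher layers of the tower a norm is missing from the original statement. We give a counterexample and prove the corrected formula.
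\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the link between congruence ideals and Selmer groups along the cyclotomic $\Z_p$-extension $\Q_\infty=\bigcup\Q_k$ of $\Q$, for the symmetric powers of a Hida family.

We begin with the background. Hida showed that the congruences between a cusp form and other cusp forms are measured by an adjoint $L$-value, and extended this to ordinary families \cite{Hid81,Hid88}. The $R=T$ theorems that started with \cite{Wil} identify the congruence ideal with the Fitting ideal of a dual adjoint Selmer group. Over $\Q_\infty$ this Selmer group has a trivial zero in the sense of Greenberg \cite{Gre}, and Hida computed the leading term there by means of differentials of deformation rings \cite{Hid00}. Hida and Tilouine \cite{HT} reached the higher symmetric powers over $\Q$ by working on definite unitary groups. Zhang \cite{Zh} combined the last two methods and treated the whole tower. The main result of that paper is \cite[Theorem 1.2]{Zh}, and our aim is to prove it, in corrected form, more directly.

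We now fix the setting. Let $p$ be odd and let $N>1$ be square-free and prime to $p$. Let $\pi$ come from a non-CM $p$-ordinary newform of level $\Gamma_0(N)$ and weight $a+2>2$. Let $B$ be the normalization of the coefficient ring of the Hida family through $\pi$, and $\rho\colon\Gamma_\Q\to\GL_2(B)$ the Galois representation of the family. Let $\eta$ be the ratio of the two diagonal characters of $\rho|_{\Gamma_p}$, sub over quotient. At $\pi$ it is an unramified twist of $\chi^{a+1}$, where $\chi$ is the cyclotomic character. We fix $n\geq2$ and assume throughout:
\begin{itemize}
\item \textbf{Big}: the image of $\bar\rho$ contains a conjugate of $\SL_2(\F_p)$;
\item \textbf{Dist}: $\bar\eta^i\neq1$ for $0<i<n$;
\item \textbf{RegU}: $p>n$, and $\bar\rho(I_q)$ is unipotent and non-trivial for each $q\mid N$.
\end{itemize}
These follow from the conditions of the same names on $\Sym^{n-1}\bar\rho$ in \cite{Zh}, where $p\nmid n$ is a standing assumption. They remain true when $n$ is decreased. If $n>2$, let $F$ be the imaginary quadratic field used to define the unitary groups; it is split at $p$ and unramified outside $N$. Let $\xi$ be its quadratic character.

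Put $\Ac^j=(\Sym^{2j}\otimes\det^{-j})\rho$. If $V$ is $\Ac^j$ or $\Ac^j\otimes\xi$, let $V^i$ be the $\Gamma_p$-stable submodule whose graded pieces are the $\eta^m$ with $m\geq i$. For $0\leq k\leq\infty$, the group $\Sel(\Q_k,V)$ is the kernel of
\[
H^1(\Q_k,V\otimes B^*)\to\prod_{\qq\nmid p}H^1(I_\qq,V\otimes B^*)\times H^1(I_\pp,(V/V^1)\otimes B^*).
\]
Its Pontryagin dual $X_k(V)$ is a module over $B_k=B[\Gal(\Q_k/\Q)]$, or over $B_\infty=B[[S]]$.

Let $\tilde\T^{(n)}_k$ be the localized Hida--Hecke algebra over $\Q_k$, tensored with $B$ over the weight algebra, of $\GL_2$ if $n=2$ and of the definite unitary group in $n$ variables if $n>2$ (see Section \ref{sec:RT}). The symmetric power transfer and the family give surjections $\theta^{(n)}_k\colon\tilde\T_k^{(n)}\to\tilde\T_k^{(2)}$ and $\lambda_k\colon\tilde\T_k^{(2)}\to B$. The congruence ideal of a surjection $\alpha$ is $\cc(\alpha)=\alpha(\mathrm{Ann}(\ker\alpha))$. Put
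\[
\cc_k=\cc(\lambda_k)\quad\text{if }n=2,\qquad
\cc_k=\lambda_k\bigl(\cc(\theta_k^{(n)})\bigr)\big/\lambda_k\bigl(\cc(\theta_k^{(n-1)})\bigr)\quad\text{if }n>2.
\]
Finally, let $\Lc_n\in\mathrm{Frac}(B)$ be the $\Lc$-invariant of the adjoint of $\Sym^{n-1}\rho$ (Definition \ref{def:L}), and put $\Lc_1=1$.

\begin{theorem}\label{main}
Write $X_k=X_k(\Ac^{n-1}\otimes\xi^n)$. If $p<2n-1$, read the statements about ideals after inverting $p$.
\begin{enumerate}
\item $X_\infty$ is a finitely generated torsion $B_\infty$-module, and its characteristic ideal has a generator $L(S)$.
\item If $\Lc_n\Lc_{n-1}\neq0$, then $L(S)$ has a zero of order exactly one at $S=0$, and $L'(0)$ generates $\Lc\cc_0$, where $\Lc=\Lc_n/\Lc_{n-1}$.
\item For every $k\geq0$,
\[
\cc_k=\Fitt_B(X_k)=\cc_0\prod_{\zeta^{p^k}=1,\ \zeta\neq1}L(\zeta-1).
\]
Under the hypothesis of (2), this ideal is generated by $\Nm_{B_k/B}(L(S)/S)/(p^{-k}\Lc)$.
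\item Let $P\not\ni p$ be a height one prime of $B_k$. Then $\Fitt_{B_k}(X_k)_P$ is generated by $\cc_0$ if $S\in P$, and by $L(S)$ otherwise. The norm of $\Fitt_{B_k}(X_k)[1/p]$ to $B[1/p]$ is $\cc_k[1/p]$.
\end{enumerate}
\end{theorem}

Parts (1), (2) and the case $k=0$ of (3) are assertions of \cite[Theorem 1.2]{Zh}. We drop the hypothesis that $B$ is regular and, in (1), the hypothesis on the $\Lc$-invariants. In three respects we do not prove what is printed there.
\begin{enumerate}
\item[(i)] For $k>0$ it is asserted that $\cc_k$ itself generates $\Fitt_{B_k}(X_k)$ at height one primes, up to powers of $p$. This is false (Example \ref{example}). Parts (3) and (4) are the correct statements.
\item[(ii)] For odd $n$ the twist by $\xi$ is not displayed in \cite{Zh}. It is the twisted representation that occurs in the adjoint representation used there (Lemma \ref{Ad}). We claim nothing about the untwisted one, which is not critical.
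\item[(iii)] The Clebsch--Gordan decomposition is stated in \cite{Zh} in characteristic zero and applied to lattices, which requires $p\geq2n-1$. For $n<p<2n-1$ we obtain exact formulas for the full adjoint representations, and lose the power of $p$ on passing to one summand.
\end{enumerate}

Here is the idea. Relax the condition at $p$ from $V^1$ to $V^0$. The resulting dual Selmer group $W$ descends exactly along the tower, and has a presentation with $e=\operatorname{rank}V^0/V^1$ more generators than relations. By local class field theory each $X_k$ is a quotient of $W$ by local units, and Hilbert's Theorem 90 gives generators of these units. Each formula then comes from appending $e$ columns to one matrix and taking the determinant. This replaces the Galois descent of deformation rings, the deformation ring over $\Q_\infty$, the auxiliary Iwasawa algebras, and the arguments on depth and pseudo-null modules in \cite[Sections 3 and 4]{Zh}.

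The ingredients have precedents. The relaxed Selmer group is already used for leading terms in \cite{Gre} and, as a module of differentials, in \cite{Hid00,Zh}. Our count of relations is a linear version of Mazur's \cite{Maz}, phrased with Nekov\'a\v r's Selmer complexes \cite{Nek}. Determinants of this kind are familiar from the theory of Euler systems \cite{BS}, and Hilbert's Theorem 90 is used at trivial zeros by Solomon \cite{Sol} and Kobayashi \cite{Kob}.

Section \ref{sec:Sel} constructs $W$. Section \ref{sec:RT} concerns the $R=T$ theorem over $\Q_k$, which is the automorphic input both here and in \cite{Zh}. It is stated there without proof, so we deduce it from the literature. Section \ref{sec:main} proves Theorem \ref{main}, and Section \ref{sec:comp} compares the two formulations for $k>0$.

\medskip
\noindent\textbf{Notations.}
We write $\Gamma_K$ for an absolute Galois group, $\Gamma_v\supset I_v$ for decomposition and inertia groups, and $G$ for the Galois group of the maximal extension of $\Q$ unramified outside $Np\infty$. Coefficients lie in the integers $\mathcal O$ of a large $p$-adic field, whose residue field $\F$ is also that of $B$. A bar denotes reduction to $\F$, and a star the Pontryagin dual with its contragredient action. We fix a generator $\gamma=1+S$ of $\Gal(\Q_\infty/\Q)$ and put $\Delta_k=\Gal(\Q_k/\Q)$. The completion of $\Q_k$ at its prime $\pp$ above $p$ is $E_k$. The $p$-adic completion $\widehat E_k^\times$ of $E_k^\times$, and its subgroup $U_k$ of principal units, are written additively.

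\section{Nearly ordinary Selmer groups}\label{sec:Sel}

This section uses only Galois cohomology.

\subsection{Admissible representations}

\begin{definition}
Let $V$ be a finite free $B$-module with a continuous action of $G$. Let $V^1\subset V^0$ be $\Gamma_p$-stable direct summands such that $\Gamma_p$ acts trivially on $V^0/V^1\simeq B^e$. We call $V$ \emph{admissible} if:
\begin{enumerate}
\item[(a)] $H^0(G,\bar V)$, $H^0(G,\bar V^\vee(1))$ and $H^0(\Gamma_p,\bar V/\bar V^0)$ vanish;
\item[(b)] the invariants of complex conjugation in $V$ have the same rank as $V^1$;
\item[(c)] for $q\mid N$ the coinvariants $V_{I_q}$ are free over $B$.
\end{enumerate}
The groups $\Sel(\Q_k,V)$ and $X_k(V)$ are defined as in the introduction.
\end{definition}

Since $p>n$, the standard pairing on $\Sym^{n-1}B^2$ is perfect. Let $\iota$ send an endomorphism to minus its adjoint. Let $\Ad_n$ be the module of trace zero endomorphisms of $\Sym^{n-1}\rho$, with the Galois action on the $(-1)$-eigenspace of $\iota$ twisted by $\xi$. Thus $\Ad_2=\Ac^1$. We take $\Ad_n^0$ and $\Ad_n^1$ to consist of the upper triangular and the strictly upper triangular matrices.

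\begin{lemma}\label{Ad}
The representation $\Ad_n$ is admissible, with $e=n-1$. There is an isomorphism of filtered representations $\Ad_n\simeq\bigoplus_{j=1}^{n-1}\Ac^j\otimes\xi^{j+1}$ after inverting $p$, and over $B$ if $p\geq2n-1$.
\end{lemma}

\begin{proof}
Apart from the twists, this is the Clebsch--Gordan decomposition. The $j$-th summand has highest weight vector $x^j$, where $x$ is the image of the upper nilpotent element of $\mathfrak{sl}_2$. The adjoint of $x$ is $-x$, so $\iota$ acts on this summand by $(-1)^{j+1}$. If $p\geq2n-1$, the Casimir eigenvalues $j(j+1)$ are distinct modulo $p$ and each $\Sym^{2j}$ is irreducible modulo $p$, so the decomposition holds over $\Z_p$.

Complex conjugation has eigenvalues $(-1)^{i+j+1}$, $|i|\leq j$, on the $j$-th summand. Exactly $j$ of them equal $1$, which gives (b).

The local part of (a) follows from \textbf{Dist}. For the global part, note that $\Ad_n$ is self-dual. If $n=2$, its reduction is irreducible by \textbf{Big}. If $n>2$, then $p\geq5$ and $\SL_2(\F_p)$ is perfect, so it lies in $\bar\rho(\Gamma_{F(\zeta_p)})$. It acts absolutely irreducibly on $\Sym^{n-1}$, so it fixes only scalar matrices, and $p\nmid n$.

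The group $\rho(I_q)$ is topologically generated by one unipotent element. On $\Sym^{n-1}$ this element has a single Jordan block, both over $\F$ and over $\mathrm{Frac}(B)$. The coinvariants of $\mathrm{End}(\Sym^{n-1}\rho)$ thus have dimension $n$ over both fields, and so are free. The same holds for direct summands. Twisting by $\xi$ leaves the coinvariants unchanged if $\xi$ is unramified at $q$, and kills them otherwise. This gives (c).
\end{proof}

\subsection{The module $W$}

Let $V$ be admissible. Put $D=V\otimes B^*$ and $D^i=V^i\otimes B^*$. For $k<\infty$, define $\Sel^{\rm no}(\Q_k)$ like $\Sel(\Q_k,V)$, but with the condition at $\pp$ replaced by vanishing in $H^1(E_k,D/D^0)$. Let $W_k$ be its dual.

As $E_k/\Q_p$ is a $p$-extension, (a) gives $H^0(E_k,D/D^0)=0$. With local class field theory we get an exact sequence
\begin{equation}\label{local}
0\to\mathrm{Hom}(\widehat E_k^\times,B^*)^e\to H^1(E_k,D/D^1)\to H^1(E_k,D/D^0).
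\end{equation}
So each $c\in\Sel^{\rm no}(\Q_k)$ defines a homomorphism $c_\pp\colon\widehat E_k^\times\to(B^*)^e$. Dually there is a $\Z_p[\Delta_k]$-linear map
\[
\widehat E_k^\times\to W_k^e,\qquad x\mapsto[x]=([x]_1,\dots,[x]_e).
\]
Restriction corresponds to the norm, so for $k'\leq k$ the map $W_k\to W_{k'}$ sends $[x]$ to $[\Nm x]$.

\begin{lemma}\label{quotient}
The group $\Sel(\Q_k,V)$ consists of the $c\in\Sel^{\rm no}(\Q_k)$ with $c_\pp(U_k)=0$. Hence $X_k(V)$ is the quotient of $W_k$ by the $B$-span of the $[x]_i$ with $x\in U_k$.
\end{lemma}

\begin{proof}
We must see that the first map of \eqref{local} is bijective on unramified classes. Let $Z$ be the quotient of $(D/D^1)^{I_\pp}$ by $D^0/D^1$. It embeds in $D/D^0$, so $\mathrm{Frob}-1$ is injective on it. It is a union of finite stable subgroups, so $\mathrm{Frob}-1$ is bijective on it. Thus $D^0/D^1$ and $(D/D^1)^{I_\pp}$ have the same Frobenius cohomology.
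\end{proof}

\begin{proposition}\label{presentation}
The module $W=\varprojlim W_k$ satisfies $W\otimes_{B_\infty}B_k=W_k$. For some $s\geq0$ it has a presentation
\[
B_\infty^s\xrightarrow{\ A\ }B_\infty^{s+e}\to W\to0.
\]
\end{proposition}

\begin{proof}
Let $Y$ be a finitely generated $B_\infty$-module, on which $G$ acts by the inverse of the tautological character $G\to B_\infty^\times$. Put $D_Y=V\otimes_BY^*$ and $D_Y^0=V^0\otimes_BY^*$. Let $C(Y)$ be the mapping fibre of the map of cochain complexes
\[
C(G,D_Y)\oplus C(\Gamma_p,D_Y^0)\oplus\bigoplus_{q\mid N}C(\Gamma_q/I_q,D_Y^{I_q})\longrightarrow\bigoplus_{v\mid Np}C(\Gamma_v,D_Y),
\]
and $H^i(Y)$ its cohomology. The group $I_q$ is an extension of $\Z_p$ by a group of order prime to $p$, so (c) implies that $V^{I_q}$ is free and $D_Y^{I_q}=V^{I_q}\otimes Y^*$. Hence $Y\mapsto C(Y)$ is exact.

By (a), $H^0(Y)=0$. Also by (a), the maps from the local conditions to $C(\Gamma_v,D_Y)$ are bijective on $H^0$ and injective on $H^1$. So $H^1(Y)$ is the subgroup of $H^1(G,D_Y)$ cut out by these conditions, and Shapiro's lemma gives $H^1(B_k)=\Sel^{\rm no}(\Q_k)$. The functor $Y\mapsto H^1(Y)^*$ is linear and right exact, and sends $B_\infty$ to $W$. It is therefore $Y\mapsto W\otimes Y$. This proves the first claim.

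Put $h^i=\dim H^i(\F)$. By Nakayama's lemma for compact modules, $W$ is minimally generated by $h^1$ elements. If $\mathfrak m$ is the maximal ideal of $B_\infty$, the sequence
\[
H^2(\F)^*\to W\otimes\mathfrak m\to W
\]
is exact. So the minimal number of relations, which is $\dim\mathrm{Tor}_1(W,\F)$, is at most $h^2$.

By Poitou--Tate duality $H^3(\F)$ is a quotient of $H^0(G,\bar V^\vee(1))^*=0$, and the higher groups vanish as $p$ is odd. Let $d^\pm$ be the ranks of the eigenspaces of complex conjugation. The global and local Euler characteristic formulas, followed by (b), give
\[
h^1-h^2=d^-+\operatorname{rank}V^0-\operatorname{rank}V=\operatorname{rank}V^0-d^+=e.
\]
We take $s=h^2$, adding zero relations if necessary.
\end{proof}

\section{$R=T$ theorems over the layers}\label{sec:RT}

Twist $\rho$ so that its determinant is that of its specialization $\rho_\pi$. This is possible as $p$ is odd, and does not change $\Ad_n$. If $n=2$, put $r=\rho$. If $n>2$, the pairing on $\Sym^{n-1}$ extends $\Sym^{n-1}\rho|_{\Gamma_F}$ to a homomorphism $r\colon\Gamma_\Q\to\mathcal G_n(B)$, where $\mathcal G_n$ is the group of \cite[\S2.1]{CHT}; see \cite[\S1.1]{BLGGT}. The non-identity component of $\mathcal G_n$ acts on matrices through minus the transpose, so the adjoint action of $r$ on trace zero matrices is $\Ad_n$.

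Let $R=R^{(n)}_k$ be the universal ring for the deformations of $\bar r|_{\Gamma_{\Q_k}}$ that have the determinant and multiplier of $r$, are unramified outside $Np$, are conjugate to $r_\pi$ on the inertia groups above $N$, and are upper triangular at $\pp$ with diagonal characters $\psi_1,\dots,\psi_n$ lifting those of $\bar r$. The ratios $\psi_i/\psi_{i+1}$ make $R$ an algebra over $\Lambda=\mathcal O[[U_k^{n-1}]]$, and $r$ gives a map $R\to B$.

Call a $\overline\Q_p$-point of $R$ \emph{automorphic} if it comes from a nearly ordinary Hilbert cusp form ($n=2$), or from an ordinary polarized cusp form on $\GL_n$ over $F\Q_k$ ($n>2$). Under the transfer between the definite unitary group and $\GL_n$, which is part of the framework of \cite{Zh}, these are the classical points of the Hida--Hecke algebra $\T$, normalized by fixing the central character. That algebra is reduced and generated by Hecke eigenvalues. So it is the quotient of $R$ by the intersection of the kernels of the automorphic points, and we take this as its definition. Put $\tilde\T_k^{(n)}=\T\otimes_\Lambda B$.

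\begin{theorem}\label{RT}
We have $R=\T$. The algebra $\tilde\T_k^{(n)}$ is reduced, finite free over $B$, and of the form $B[[x_1,\dots,x_h]]/(g_1,\dots,g_h)$.
\end{theorem}

For $n=2$ this is Fujiwara's theorem \cite{Fuj}; see \cite[\S3.2]{Hid06} for families. Its hypotheses hold here: $p$ is odd, $[\Q_k(\zeta_p):\Q_k]=p-1$, and $\bar\rho$ is modular of minimal level, distinguished at $\pp$, and absolutely irreducible over $\Q_k(\zeta_p)$. For $n>2$, the case $k=0$ is the subject of \cite[Section 2]{HT}, and \cite{Zh} refers to those arguments for all $k$. A reader who grants this may pass to Corollary \ref{cot}. The deduction below follows standard lines.

We quote three results. Let $M$ be a CM field containing $F$. Let $\Pi$ be an ordinary, regular algebraic, conjugate self-dual, cuspidal representation of $\GL_n(\mathbb A_M)$ that is an unramified twist of Steinberg at a place $v\nmid p$. Let $\sigma$ be its Galois representation.
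\begin{enumerate}
\item[(I)] $H^1_f(M^+,\mathrm{ad}\,\sigma)=0$ \cite[Theorem A and the lines after it]{NT23}.
\end{enumerate}
Suppose further that $p>3$, $p\nmid n$ and $M\not\subset M^+(\zeta_p)$; that $\bar\sigma$ is primitive, and absolutely irreducible over $M(\zeta_p)$; that its image has no quotient of order $p$; and that $\zeta_p$ is not in the field cut out by $\mathrm{ad}\,\bar\sigma$.
\begin{enumerate}
\item[(II)] Every finitely ramified, conjugate self-dual lift of $\bar\sigma$ to $\overline\Q_p$ that is ordinary of dominant weight and Steinberg at $v$ comes from such a $\Pi$ \cite[Theorem 1.1]{ANT}.
\item[(III)] Let $\Sigma$ be a finite set of places split over $M^+$, containing $v$, the places $w\mid p$ and those where $\Pi$ ramifies. Suppose that $\bar\sigma$ is trivial at $v$ and at each $w$, that $\Nm v\equiv1\bmod p$, and that $[M_w:\Q_p]>n(n-1)/2+1$. Then the ring of conjugate self-dual deformations that are unramified outside $\Sigma$, ordinary at $p$ and Steinberg at $v$ is finite over its weight algebra \cite[Theorem 6.2]{ANT}. Under these local hypotheses every triangular lift is ordinary \cite[\S3.3.2]{Tho}.
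\end{enumerate}

\begin{proof}[Proof of Theorem \ref{RT} for $n>2$]
\textbf{Step 1: a presentation.} Take $V=\Ad_n$ in the proof of Proposition \ref{presentation}. The tangent space of $R$ is $H^1(\F[\Delta_k])$. The condition at $\qq\mid N$ is formally smooth, because the centralizer of $r_\pi(I_\qq)$ is smooth: it is the centralizer of a regular unipotent element, or the fixed locus of an involution on it. Along a small extension, lift a deformation and its triangular form at $\pp$ as continuous maps, and lift it at each $\qq\mid N$ as a homomorphism. The failure of these lifts to be homomorphisms and to agree is a $2$-cocycle of $C(\F[\Delta_k])$, and it is a coboundary exactly when the deformation lifts. As in \cite[\S1.6]{Maz}, the number of relations is at most $\dim H^2(\F[\Delta_k])$. By additivity of the Euler characteristic, $R$ is a quotient of some $\mathcal O[[x_1,\dots,x_h]]$ by $h-(n-1)p^k$ elements.

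\textbf{Step 2: finiteness.} Choose a soluble totally real extension $M^+/\Q_k$ with sufficiently large completions above $Np$, linearly disjoint from the field cut out by $\bar\rho$, $\xi$ and $\zeta_p$ \cite[Lemma 4.1.2]{CHT}. Put $M=M^+F$. The transfer $\Sym^{n-1}\pi$ exists \cite{NT21}, and since $a$ is even, a Tate twist of its base change to $M$ is a $\Pi$ as above, with $v\mid N$.

By Dickson's theorem the projective image of $\bar\rho|_{\Gamma_M}$ is $\mathrm{PSL}_2$ or $\mathrm{PGL}_2$ of a finite field. Its abelianization has order at most $2$, whereas $[M(\zeta_p):M]=p-1\geq4$. The group $\SL_2(\F_p)$ acts absolutely irreducibly on $\Sym^{n-1}$ and cannot permute fewer than $p$ blocks non-trivially. So the hypotheses of (II) and (III) hold.

Restriction to $M$ maps the ring of (III) to $R$. Indeed, the local lifting ring at $\qq\mid N$ is smooth and its points in characteristic zero become Steinberg. This map is finite \cite[Lemma 1.2.3]{BLGGT}, so $R$ is finite over $\Lambda$. As $\Lambda$ is regular of dimension $1+(n-1)p^k$, Step 1 shows that $R$ is a complete intersection of that dimension. Hence it is free over $\Lambda$. Adding one relation for each variable of $\Lambda$ presents $R$ as $\Lambda[[x_1,\dots,x_h]]/(g_1,\dots,g_h)$.

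\textbf{Step 3: the fibres.} Consider the points of $\Lambda$ at which each $\psi_i/\psi_{i+1}$ is algebraic, with labelled Hodge--Tate weights that are at least $2$ and congruent to $a+1$ modulo $n(p-1)$; here $\chi$ has weight $1$. These points are Zariski dense and include the weight of $r_\pi$. By (II) and soluble descent \cite[Lemma 2.2.2]{BLGGT}, every point of $R$ above one of them is automorphic.

Let $V$ now be the trace zero adjoint representation at such a point. A tangent vector to the fibre is a class unramified outside $p$. At $\pp$ it comes from the subspace of $H^1(E_k,V^0)$ with unramified image in $H^1(E_k,V^0/V^1)$. The weights force $H^0(E_k,V^1)=H^2(E_k,V^1)=0$, so this subspace has dimension $p^k\dim V^1+\dim H^0(E_k,V^0)$. It contains $H^1_f(E_k,V^0)$, which has the same dimension by the Bloch--Kato formula. So the class lies in $H^1_f(\Q_k,V)$, and it vanishes by (I).

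Thus these fibres are reduced and all their points are automorphic. An element of $\ker(R\to\T)$ vanishes in each of them, and so is zero, since $R$ is free over $\Lambda$. Finally $R\otimes_\Lambda B$ is free over $B$ with \'etale fibre at $\pi$, hence reduced.
\end{proof}

\begin{corollary}\label{cot}
We have $\Omega_{\tilde\T_k^{(n)}/B}\otimes_{\tilde\T_k^{(n)}}B\simeq X_k(\Ad_n)$, and the map $\theta_k^{(n)}$ induced by $\Sym^{n-1}$ is surjective.
\end{corollary}

\begin{proof}
Continuous $\mathcal O$-derivations $R\to B^*$ correspond to deformations $(1+\epsilon c)r$, that is, to classes $c\in\Sel^{\rm no}(\Q_k)$. Use the simple roots as coordinates on $\Ad_n^0/\Ad_n^1$. Then this deformation multiplies $\psi_i/\psi_{i+1}$ by $1+\epsilon c_{\pp,i}$. Dually,
\begin{equation}\label{dlog}
W_k=\Omega_{R/\mathcal O}\otimes_RB,\qquad[x]_i=d\log\bigl((\psi_i/\psi_{i+1})(x)\bigr).
\end{equation}
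Now Lemma \ref{quotient} gives $X_k(\Ad_n)=\Omega_{R/\Lambda}\otimes_RB$, which is the first claim.

For the second, let $n>2$. We show that $R_k^{(n)}\to R_k^{(2)}$ is injective on tangent spaces. Since $\overline{\Ad}_2$ embeds in $\overline{\Ad}_n$, a class in the kernel is inflated from the projective image of $\bar\rho$, which is $\mathrm{PSL}_2(\F')$ or $\mathrm{PGL}_2(\F')$. Such classes vanish unless $\F'=\F_5$ \cite[Lemma 2.48]{DDT}. In that case the image of $I_\qq$, for $\qq\mid N$, is a Sylow $5$-subgroup on which the class is trivial, so again it vanishes.
\end{proof}

\section{Selmer groups and congruence ideals}\label{sec:main}

\subsection{Preliminaries on congruence ideals and local units}

Fitting ideals commute with base change and are multiplicative in direct sums. For a torsion module over a normal domain, the Fitting ideal and the characteristic ideal agree at each prime of height one. We also use two classical facts about congruence ideals.
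\begin{itemize}
\item (Tate; \cite[Theorem 8.7]{HT}.) If $T$ is a reduced finite free complete intersection over $B$ and $\lambda\colon T\to B$ is a map of $B$-algebras, then $\cc(\lambda)=\Fitt_B(\Omega_{T/B}\otimes_TB)$. This ideal is non-zero because $T$ is reduced.
\item (Hida; \cite[Corollary 8.6]{HT}.) If moreover $\theta\colon T'\to T$ is a surjection of such algebras, then $\cc(\lambda\theta)=\cc(\lambda)\,\lambda(\cc(\theta))$.
\end{itemize}
By Theorem \ref{RT} and Corollary \ref{cot} we obtain, for $2\leq m\leq n$,
\begin{equation}\label{cong}
\cc(\lambda_k)\,\lambda_k\bigl(\cc(\theta_k^{(m)})\bigr)=\Fitt_B\bigl(X_k(\Ad_m)\bigr)\neq0.
\end{equation}

Let $\varpi_k\in E_k$ be the norm of $1-\zeta_{p^{k+1}}$, for a compatible system of roots of unity. These are norm-compatible uniformizers with $\varpi_0=p$. Let $u$ be the unit $1+p$.

\begin{lemma}\label{units}
We have $U_k=\Z_pu\oplus\Z_p[\Delta_k]S\varpi_k$. The element $v_k=u+S\varpi_k$ generates a free $\Z_p[\Delta_k]$-submodule of index $p^k$ in $U_k$.
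\end{lemma}

\begin{proof}
As $E_k/\Q_p$ is totally ramified, $\Nm U_k$ has index $p^k$ in $U_0$, and so is generated by $\Nm u=p^ku$. By Hilbert's Theorem 90 the units of norm one lie in $S\widehat E_k^\times=\Z_pS\varpi_k+SU_k$. Hence $U_k=\Z_pu+\Z_pS\varpi_k+SU_k$, and by Nakayama's lemma $u$ and $S\varpi_k$ generate $U_k$ over $\Z_p[\Delta_k]$.

So the $p^k$ elements $u$ and $(\gamma^i-1)\varpi_k$, $0<i<p^k$, span $U_k$ over $\Z_p$. They form a basis, since $U_k$ has rank $p^k$. Thus $U_k\simeq\Z_p[\Delta_k]/(S)\oplus\Z_p[\Delta_k]/(\Nm)$, with $v_k$ corresponding to $(1,1)$. The quotient by $v_k$ is $\Z_p[\Delta_k]/(S,\Nm)=\Z/p^k$.
\end{proof}

\subsection{The determinant formula}

Let $V$ be admissible. Suppose for a moment that $X_0(V)$ is torsion. By Lemma \ref{quotient} the $[u]_i$ span $W_0\otimes\mathrm{Frac}(B)$. This space has dimension at least $e$ by Proposition \ref{presentation}, so they form a basis.

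\begin{definition}\label{def:L}
The invariant $\Lc(V)$ is the determinant of $[p]_1,\dots,[p]_e$ in the basis $[u]_1,\dots,[u]_e$. We put $\Lc_n=\Lc(\Ad_n)$, which is defined by \eqref{cong}.
\end{definition}

By \eqref{dlog}, $\Lc_n$ is the logarithmic Jacobian of the Frobenius eigenvalues $(\psi_i/\psi_{i+1})(p)$ with respect to the weight variables $(\psi_i/\psi_{i+1})(u)$. This is the invariant of \cite[Section 4.2]{Zh}, up to a unit of $\Z_p$ that depends on the coordinates.

The next theorem contains all the Iwasawa theory we need. It does not use Section \ref{sec:RT}.

\begin{theorem}\label{det}
Let $V$ be admissible. There are $\Phi\in B_\infty$ and $f\in B$ with the following properties, where $L=S^e\Phi$ and $\zeta$ runs over the non-trivial $p^k$-th roots of unity.
\begin{enumerate}
\item $\Fitt_{B_\infty}(X_\infty(V))=(L)$ and $\Fitt_B(X_0(V))=(f)$.
\item If $f\neq0$, then $\Phi(0)=\Lc(V)f$.
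\item $\Fitt_B(X_k(V))$ is generated by $f\prod_\zeta L(\zeta-1)$.
\item $\Fitt_{B_k}(X_k(V))[1/p]$ is generated by an element of $B_k$ with value $p^{ke}f$ at $S=0$ and value $L(\zeta-1)$ at each $S=\zeta-1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $A$ be as in Proposition \ref{presentation}. For a $B_\infty$-algebra $C$ and an $e$-tuple $w$ in $W\otimes C$, lift $w$ to $e$ columns $\tilde w$ in $C^{s+e}$ and put
\[
\delta(w)=\det(A\mid\tilde w)\in C.
\]
A change of lifts is a column operation, so $\delta$ is well defined. It is alternating and multilinear, it commutes with change of $C$, and $\delta(w)$ generates the Fitting ideal of $(W\otimes C)/\langle w\rangle$. The tuples $[\varpi_k]$ define $t\in W^e$. With $[u]$ taken in $W_0^e$, we set
\[
\Phi=\delta(t),\qquad f=\delta([u]).
\]

(1) A class $c\in\Sel^{\rm no}(\Q_k)$ lies in $\Sel(\Q_\infty,V)$ exactly when it lies in $\Sel(\Q_{k+m},V)$ for large $m$. By Lemmas \ref{quotient} and \ref{units}, this means that $c_\pp$ kills
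\[
\Nm_{E_{k+m}/E_k}U_{k+m}=p^m\Z_pu+\Z_p[\Delta_k]S\varpi_k.
\]
Since $c$ is torsion, the first summand imposes nothing for large $m$. Hence $X_\infty(V)=W/\langle St\rangle$, with Fitting ideal generated by $\delta(St)=S^e\Phi$. Likewise $X_0(V)=W_0/\langle[u]\rangle$.

(2) The image of $t$ in $W_0^e$ is $[p]$. So $\Phi(0)=\delta([p])=\Lc(V)\,\delta([u])$.

(4) By Lemma \ref{units}, $X_k(V)$ equals $W_k/\langle[v_k]\rangle$ after inverting $p$. Put $\ell=\delta([v_k])\in B_k$. At $S=0$ the tuple $[v_k]$ becomes $[\Nm v_k]=p^k[u]$, so $\ell(0)=p^{ke}f$. Over a field in which $S=\zeta-1$, the tuple $[u]\in W_k^e$ vanishes, because $Su=0$. So $[v_k]$ becomes $St$, and $\ell(\zeta-1)=L(\zeta-1)$.

(3) Lift the map $(U_k\otimes B)^e\to W_k$ given by the $[x]_i$ to a $B$-linear map into $B_k^{s+e}$. Together with $A$ it gives a map of free $B$-modules of the same rank,
\[
\beta\colon B_k^s\oplus(U_k\otimes B)^e\to B_k^{s+e},
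\]
with cokernel $X_k(V)$. Precompose $\beta$ with the map that is the identity on $B_k^s$ and is $b\mapsto bv_k$ on each of $e$ further copies of $B_k$. By Lemma \ref{units} this multiplies the determinant by $p^{ke}$, up to a unit. The composite differs from the $B_k$-linear map defining $\ell$ only in the choice of lifts, hence by column operations over $B$. So, up to a unit,
\[
p^{ke}\det\beta=\Nm_{B_k/B}(\ell)=p^{ke}f\prod_\zeta L(\zeta-1).\qedhere
\]
\end{proof}

\subsection{Case $n=2$}

For $2\leq m\leq n$, let $L_m=S^{m-1}\Phi_m$ and $f_m$ be given by Theorem \ref{det} for $\Ad_m$. By \eqref{cong} and Theorem \ref{det}(3),
\begin{equation}\label{nonzero}
f_m\neq0,\qquad L_m(\zeta-1)\neq0\quad\text{for every $p$-power root of unity $\zeta\neq1$}.
\end{equation}
In particular $L_m\neq0$, so $X_\infty(\Ad_m)$ is torsion with characteristic ideal $(L_m)$.

\begin{proof}[Proof of Theorem \ref{main} for $n=2$]
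Take $L=L_2$. We have just proved (1). By \eqref{cong}, $\cc_k=\Fitt_B(X_k)$, and in particular $\cc_0=(f_2)$. So (2), (3) and (4) follow from the corresponding parts of Theorem \ref{det}. For the last sentence of (3), note that $\prod_{\zeta\neq1}(\zeta-1)=p^k$, so that
\begin{equation}\label{norm}
\Nm_{B_k/B}(L/S)=p^{-k}L'(0)\prod_{\zeta\neq1}L(\zeta-1).\qedhere
\end{equation}
\end{proof}

\subsection{Case $n>2$}

\begin{proof}[Proof of Theorem \ref{main} for $n>2$]
The module $X_\infty$ is finitely generated, by Nakayama's lemma and the finiteness of the cohomology of $G$ with finite coefficients. From now on invert $p$ if $p<2n-1$. By Lemma \ref{Ad},
\[
X_k(\Ad_n)\simeq X_k(\Ad_{n-1})\oplus X_k\qquad(0\leq k\leq\infty).
\]
So $X_\infty$ is torsion. The generators in Theorem \ref{det} for $\Ad_{n-1}$ are non-zero-divisors by \eqref{nonzero}. Hence each Fitting ideal of $X_k$ considered there is generated by the quotient of the generators for $\Ad_n$ and $\Ad_{n-1}$. In particular (1) holds with
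\[
L=L_n/L_{n-1}=S\,\Phi_n/\Phi_{n-1}.
\]
Dividing \eqref{cong} for $m=n$ by \eqref{cong} for $m=n-1$ gives $\cc_k=\Fitt_B(X_k)$ and $\cc_0=(f_n/f_{n-1})$. This proves the displayed formula of (3), and (4). If $\Lc_n\Lc_{n-1}\neq0$, Theorem \ref{det}(2) shows that $L/S$ has the non-zero value $\Lc f_n/f_{n-1}$ at $S=0$. This is (2), and \eqref{norm} gives the rest of (3).
\end{proof}

\section{Comparison of the two formulations}\label{sec:comp}

We show that the norm in Theorem \ref{main}(4) cannot be omitted.

\begin{proposition}\label{false}
Let $k>0$, and suppose that $\cc_k(B_k)_P=\Fitt_{B_k}(X_k)_P$ for all height one primes $P\not\ni p$ of $B_k$. Then $\cc_0B[1/p]=B[1/p]$.
\end{proposition}

\begin{proof}
These primes give all the maximal ideals of $B_k[1/p]$, so the two ideals agree in that ring. Taking norms gives $\cc_k^{p^k}=\cc_k$ in $B[1/p]$. As $\cc_k$ is principal and non-zero, it is the unit ideal there. By Theorem \ref{main}(3), $\cc_0$ divides it.
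\end{proof}

\begin{example}\label{example}
Take $n=2$, $p=3$, $N=11$ and $\pi$ of weight $4$. Then $\bar\rho$ is the representation on the $3$-torsion of $X_0(11)$, up to twist. It is surjective, ramified at $11$ and distinguished at $3$. By \cite[Introduction]{DHH}, the Hida family is a double cover of weight space, ramified at exactly one weight. Its discriminant $d$ has $3$-adic valuation one in weight $4$, where $a_2=1\pm\sqrt3$. So $d$ is a unit times a distinguished polynomial of degree one, and $B=\mathcal O[[\sqrt d]]$ is regular. The $U_3$-eigenvalue is not constant, since it is $\pm1$ only in weight $2$, so $\Lc_2\neq0$.

All the hypotheses of \cite[Theorem 1.2(1)]{Zh} therefore hold. But $\cc_0=(\sqrt d)$ is not the unit ideal of $B[1/3]$. By Proposition \ref{false}, the printed assertion fails for every $k>0$.
\end{example}

\begin{remark}
The discrepancy arises at the end of \cite[Section 4.2]{Zh}, where the twists of the Selmer group by the characters of $\Delta_k$ are all given the same Fitting ideal.

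That section also relates $L_n/S^{n-1}$ to $I_k\Fitt_{B_k}(X_k(\Ad_n))$. Here $I_k$ is generated by the maximal minors of $(S\cdot1\mid p^{-k}J)$, and $J$ is the Jacobian matrix with determinant $\Lc_n$. Let $P\not\ni p$ have height one. If $S\in P$, then $(I_k)_P=(\Lc_n)$, and the relation follows from Theorem \ref{det}(2) and (4). If $S\notin P$ and $J$ has no pole at $P$, then $(I_k)_P=(1)$, and the relation is Theorem \ref{det}(4). If $S\notin P$ and $J$ has a pole at $P$, the same theorem shows that the factor $I_k$ must be left out.
\end{remark}

\end{document}
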